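\documentclass[a4paper,11pt,leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conn}{\stackrel{\geq h}{\longleftrightarrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}

\title{\large\textbf{LEVEL-SET PERCOLATION FOR THE GAUSSIAN FREE FIELD\\
WITHOUT SPRINKLING}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez and Sznitman proved that the critical level $h_{**}$ for annulus
crossings by the excursion sets of the Gaussian free field on $\Z^d$ is finite
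for every $d\geq3$, and that connection probabilities decay stretched
exponentially above it. We give a short proof of this theorem in which the
level never changes. By a H\"older-type inequality for two distant boxes, the
crossing probability at one scale is at most a constant times the $4/3$-th
power of the crossing probability at the previous scale, and the theorem
follows by iteration. We also give a short proof of their second result,
percolation in a slab at a positive level in high dimension, by a direct
comparison with Bernoulli percolation.
\end{abstract}

\section{Introduction}

This article is about the percolation phase transition of the excursion sets
of the Gaussian free field on $\Z^d$, $d\geq3$. Its existence was shown by
Bricmont, Lebowitz and Maes \cite{BLM} for $d=3$, and by Rodriguez and Sznitman
\cite{RS} for all $d\geq3$. The obstacle is the slow decay of correlations. It
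is customarily overcome by ``sprinkling'', that is, by moving the level a
little at each step of a renormalization. Our purpose is to show that the
results of \cite{RS} need no sprinkling, and that their proofs become much
shorter without it.

\bigskip

Let us state these results; the notation is explained in Section \ref{S1}.
Under $\P$, let $\varphi=(\varphi_x)_{x\in\Z^d}$ be the centered Gaussian field
whose covariance is the Green function $g$ of simple random walk. For $h\in\R$,
write $\conn$ for connection by a nearest-neighbor path in
$E_\varphi^{\geq h}=\{x\in\Z^d;\ \varphi_x\geq h\}$, and set
\begin{equation}\label{q}
q_h(L)=\P\big[B(0,L)\conn S(0,2L)\big],\qquad L\geq1.
\end{equation}
The two critical levels of \cite{RS} are
\begin{align}
h_*(d)&=\inf\big\{h\in\R;\ \P[0\conn\infty]=0\big\},\label{h*}\\
h_{**}(d)&=\inf\big\{h\in\R;\ \lim_{L\to\infty}L^\alpha q_h(L)=0
\text{ for some }\alpha>0\big\}.\label{h**}
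\end{align}
The main theorem of \cite{RS} (Theorem 2.6 there, Theorem \ref{main} here) says
that, for all $d\geq3$,
\begin{equation}\label{THM1}
h_{**}<\infty,\text{ and $q_h(L)$ decays stretched exponentially in $L$ for
every $h>h_{**}$.}
\end{equation}
In particular $h_*$ is finite. Our proof gives a little more: the stretching
exponent does not depend on $h$, and the crossing probabilities stay bounded
away from zero at $h_{**}$ itself, see Remark \ref{R2}. The second result of
\cite{RS} (Theorem 3.3, both there and here) provides $h_0>0$ and $L_0\geq1$
such that
\begin{equation}\label{THM2}
E_\varphi^{\geq h_0}\text{ percolates in }\Z^2\times[0,2L_0)\times\{0\}^{d-3}
\text{ for all large $d$.}
\end{equation}

More is known today. The rate of decay was improved in \cite{PR} and
\cite{GRS}, one has $h_*>0$ for all $d\geq3$ by \cite{DPR}, and $h_*=h_{**}$ by
\cite{DGRS}. We neither use nor reprove these later theorems.

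\bigskip

We turn to the methods, starting with \eqref{THM1}. The proof in \cite{RS}
combines binary trees of boxes, a cut-off for the maximum of the field, and an
increasing sequence of levels. The shortest earlier route to \eqref{THM1} that
we know uses the decoupling inequality of Popov and R\'ath \cite{PR}; see
\cite{Mu}, \cite{MS} for other Gaussian fields. It leads to a recursion between
two different levels with an additive error, so that one must choose the
sprinkling at each scale and keep track of the errors. For the finiteness of
the critical level alone, one can also use the tree embeddings of \cite{Ra},
as in the recent work \cite{CLN}.

Here the argument consists of a single recursion at a fixed level,
\begin{equation}\label{REC}
q_h(R)\leq(5R/L)^{2d}\,q_h(L)^{4/3},\qquad\text{for }R\geq l_0L,
\end{equation}
where $l_0$ depends only on $d$. It comes from a union bound over the positions
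of the two ends of a crossing, together with the inequality
\begin{equation}\label{DEC}
\P[A_1\cap A_2]\leq\big(\P[A_1]\,\P[A_2]\big)^{1/(1+\delta)}.
\end{equation}
This holds for arbitrary events $A_1,A_2$ attached to two finite sets, when
$\delta$ bounds the probability that the walk started in one set ever visits
the other. We prove \eqref{DEC} in full. Apart from the strong Markov property
and It\^o's formula, the proof of \eqref{THM1} uses only the order of magnitude
of $g$.

Inequalities like \eqref{DEC} have a long history. They are forms of Nelson's
hypercontractivity \cite{Nel}, and were used for the massive free field by
Guerra, Rosen and Simon \cite{GuRS}; see also \cite{KLS}. The matrix criterion
behind \eqref{DEC} is a case of Theorem 1(i) of Chen, Dafnis and Paouris
\cite{CDP}, and the martingale argument by which we prove it goes back to Neveu
\cite{Nev}. Closest to our setting, Popov and R\'ath estimate the maximal
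correlation between two sets by means of hitting distributions (\cite{PR},
proof of Proposition 1.1) and deduce covariance bounds, while Muirhead
\cite{Mu} combines maximal correlation with Gaussian noise stability to obtain
sprinkled inequalities. The ingredients of \eqref{DEC} are therefore known.
Our contribution is the observation, new as far as we are aware, that
\eqref{DEC} closes the renormalization by itself. Two boxes whose distance is a
fixed multiple of their size never become independent, but the recursion does
not need the power $2$ that independence would give. Any power above $1$ will
do.

For \eqref{THM2}, we take from \cite{RS} the idea of restricting the field to
$\Z^3$, where Bernoulli site percolation has a threshold below $1/2$ \cite{CR}.
In \cite{RS} this is followed by a spectral decomposition of the covariance, a
block construction and a Peierls argument. We show instead, by a first moment
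bound, that $E_\varphi^{\geq h}\cap\Z^3$ dominates Bernoulli percolation of
density close to $1/2$ when $h$ is small and $d$ is large.

\bigskip

Section \ref{S1} collects the notation and a few classical facts. Section
\ref{S2} contains the proof of \eqref{THM1}. Section \ref{S3}, which is
independent of Section \ref{S2}, contains the proof of \eqref{THM2}.

The letters $c,c'$ stand for positive constants that may differ at each
occurrence, whereas $c_0$ and $l_0$ are fixed once chosen. All of them depend
on $d$ only, unless another parameter is displayed.

\section{Notation and classical facts}\label{S1}

Throughout, $d\geq3$. The Euclidean norm is $|\cdot|$ and the supremum norm is
$|\cdot|_\infty$. We write $B(x,r)$ and $S(x,r)$ for the sets of $y\in\Z^d$
with $|y-x|_\infty\leq r$ and $|y-x|_\infty=r$, respectively, and $\varphi_K$
for $(\varphi_x)_{x\in K}$.

Under $P_x$, let $(X_n)_{n\geq0}$ be simple random walk on $\Z^d$ started at
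$x$. Put $H_K=\inf\{n\geq0;\ X_n\in K\}$ and
$\widetilde H_K=\inf\{n\geq1;\ X_n\in K\}$. The Green function
$g(x,y)=\sum_{n\geq0}P_x[X_n=y]$ is symmetric and translation invariant, and
(see \cite{L}, Theorem 1.5.4)
\begin{equation}\label{green}
c\,(1+|x-y|_\infty)^{2-d}\leq g(x,y)\leq c'(1+|x-y|_\infty)^{2-d},
\qquad x,y\in\Z^d.
\end{equation}
For finite $K\subset\Z^d$, let $\pi_K(x,z)=P_x[H_K<\infty,\ X_{H_K}=z]$. The
strong Markov property at time $H_K$ gives
\begin{equation}\label{markov}
g(x,y)=\sum_{z\in K}\pi_K(x,z)\,g(z,y),\qquad x\in\Z^d,\ y\in K.
\end{equation}
This identity says that $\varphi_x-\sum_{z\in K}\pi_K(x,z)\varphi_z$ is
uncorrelated with $\varphi_K$, hence independent of it. Its variance is
$g(x,x)-\sum_{z\in K}\pi_K(x,z)g(z,x)$, which is the expected number of visits
to $x$ before time $H_K$ under $P_x$. Thus, for $x\notin K$,
\begin{equation}\label{cond}
\begin{split}
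&\text{given $\varphi_K$, the variable $\varphi_x$ is Gaussian, with mean
$\textstyle\sum_{z\in K}\pi_K(x,z)\varphi_z$}\\
&\text{and a deterministic variance lying in $[1,g(0,0)]$.}
\end{split}
\end{equation}
In particular, the matrix $(g(x,y))_{x,y\in K}$ is positive definite for every
finite $K\neq\emptyset$.

\section{Existence of the phase transition}\label{S2}

In this section we prove the decoupling inequality \eqref{DEC}, deduce the
recursion \eqref{REC}, and iterate it to obtain Theorem \ref{main}.

\begin{lemma}\label{holder}
$(K_1,K_2\subset\Z^d$ finite, non-empty and disjoint, $\delta>0)$

\smallskip\noindent
Suppose that $P_x[H_{K_j}<\infty]\leq\delta$ whenever $x\in K_i$ and
$i\neq j$. Then, for all $A_1\in\sigma(\varphi_{K_1})$ and
$A_2\in\sigma(\varphi_{K_2})$,
\begin{equation}\label{dec}
\P[A_1\cap A_2]\leq\big(\P[A_1]\,\P[A_2]\big)^{1/(1+\delta)}.
\end{equation}
\end{lemma}

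\begin{proof}
Let $p=1+\delta$, $K=K_1\cup K_2$ and $G=(g(x,y))_{x,y\in K}$. Let $D$ be
obtained from $G$ by setting to zero the entries between $K_1$ and $K_2$. Both
matrices are positive definite. We first show that
\begin{equation}\label{GD}
\langle a,Ga\rangle\leq p\,\langle a,Da\rangle,\qquad\text{for all }a\in\R^K.
\end{equation}
Define $T(x,z)=\pi_{K_j}(x,z)$ if $x\in K_i$ and $z\in K_j$ with $i\neq j$, and
$T(x,z)=0$ otherwise. By \eqref{markov}, $G=(I+T)D$. The entries of $T$ are
non-negative and its row sums are at most $\delta$, so its eigenvalues have
modulus at most $\delta$. The symmetric matrix
$D^{-1/2}GD^{-1/2}=D^{-1/2}(I+T)D^{1/2}$ therefore has no eigenvalue larger
than $p$, which is \eqref{GD}.

Now let $(W_t)_{0\leq t\leq1}$, under a probability $Q$, be a Brownian motion
in $\R^K$ started at $0$, with $W_t$ of covariance $tG$. Then $W_1$ has the law
of $\varphi_K$. We view $A_i$ as a Borel subset of $\R^K$, fix $\theta>0$, and
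set
\[
u_i(t,w)=\theta+Q[w+W_1-W_t\in A_i],\qquad 0\leq t<1,\ w\in\R^K.
\]
This function is smooth, and depends on $w$ only through the coordinates in
$K_i$. The process $M^i_t=u_i(t,W_t)=\theta+Q[W_1\in A_i\,|\,W_s,\,s\leq t]$ is
a martingale with values in $[\theta,1+\theta]$, which converges a.s.\ to
$\theta+1_{A_i}(W_1)$ as $t\uparrow1$. By It\^o's formula,
$dM^i_t=M^i_t\langle a^i_t,dW_t\rangle$, where the vector
$a^i_t=\nabla_w\log u_i(t,W_t)$ vanishes outside $K_i$. Hence
$a_t=a^1_t+a^2_t$ satisfies
$\langle a^1_t,Ga^1_t\rangle+\langle a^2_t,Ga^2_t\rangle
=\langle a_t,Da_t\rangle$, and
\[
d\log(M^1_tM^2_t)=\langle a_t,dW_t\rangle-\tfrac12\langle a_t,Da_t\rangle\,dt.
\]
For $N_t=(M^1_tM^2_t)^{1/p}$, this gives
\[
\frac{dN_t}{N_t}=\frac1p\langle a_t,dW_t\rangle
+\frac1{2p^2}\big(\langle a_t,Ga_t\rangle-p\,\langle a_t,Da_t\rangle\big)\,dt.
\]
The drift is non-positive by \eqref{GD}, and $N$ is bounded, so $N$ is a
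supermartingale on $[0,1)$. Consequently,
\[
\P[A_1\cap A_2]\leq E^Q\big[\lim_{t\uparrow1}N_t\big]\leq N_0
=\big((\theta+\P[A_1])(\theta+\P[A_2])\big)^{1/p},
\]
and we let $\theta$ tend to $0$.
\end{proof}

The renormalization step is an application of this lemma with $\delta=1/2$.

\begin{proposition}\label{step}
There is an integer $l_0\geq10$, depending only on $d$, such that for all
$h\in\R$, all integers $L\geq1$ and all $R\geq l_0L$,
\begin{equation}\label{rec}
q_h(R)\leq(5R/L)^{2d}\,q_h(L)^{4/3}.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\Z^d$, the event $A_x=\{B(x,L)\conn S(x,2L)\}$ has probability
$q_h(L)$. It depends only on the field in $B(x,2L)$, since a path can be
stopped when it first reaches $S(x,2L)$.

Suppose that a path in $E_\varphi^{\geq h}$ joins $z_1\in B(0,R)$ to
$z_2\in S(0,2R)$. Rounding the coordinates of $z_i$ towards zero, we find
$x_i\in L\Z^d\cap B(0,2R)$ with $|x_i-z_i|_\infty\leq L$. As
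$|z_1-z_2|_\infty\geq R$, we have
\begin{equation}\label{far}
|x_1-x_2|_\infty\geq(l_0-2)L.
\end{equation}
The path meets $B(x_i,L)$, and it leaves $B(x_i,2L)$ because $R>4L$. So both
$A_{x_1}$ and $A_{x_2}$ occur. There are at most $(5R/L)^{2d}$ possible pairs
$(x_1,x_2)$, and it remains to show that \eqref{far} implies
$\P[A_{x_1}\cap A_{x_2}]\leq q_h(L)^{4/3}$.

The boxes $K_i=B(x_i,2L)$ are disjoint. If $y\in K_i$ and $j\neq i$, then
$|y-x_j|_\infty\geq(l_0-4)L$, so that by \eqref{markov} and \eqref{green},
\[
P_y[H_{K_j}<\infty]\leq\frac{g(y,x_j)}{\min_{z\in K_j}g(z,x_j)}
\leq c\,\Big(\frac3{l_0-4}\Big)^{d-2}.
\]
We fix $l_0$ so that the right-hand side is at most $1/2$. Lemma \ref{holder}
then gives $\P[A_{x_1}\cap A_{x_2}]\leq(q_h(L)^2)^{2/3}$, as required.
\end{proof}

To iterate \eqref{rec}, we introduce
\begin{equation}\label{const}
c_0=(5l_0^2)^{6d},\qquad\rho=\frac{\log(4/3)}{\log l_0}\in(0,1).
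\end{equation}

\begin{proposition}\label{iter}
$(h\in\R,\ L_0\geq1$ an integer$)$

\smallskip\noindent
If $q_h(L_0)\leq(ec_0)^{-1}$, then
\begin{equation}\label{decay}
q_h(R)\leq\exp\Big\{1-\Big(\frac R{l_0L_0}\Big)^\rho\Big\},
\qquad\text{for all }R\geq1.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=c_0q_h$ and $L_n=l_0^nL_0$. By \eqref{rec},
\[
f(R)\leq f(L_n)^{4/3},\qquad\text{for }n\geq0\text{ and }
L_{n+1}\leq R\leq L_{n+2}.
\]
Since $f(L_0)\leq e^{-1}$, induction on $n$ shows that
$q_h(R)\leq f(R)\leq\exp\{-(4/3)^{n+1}\}$ for these $R$. Moreover
$(4/3)^{n+1}=(L_{n+2}/L_1)^\rho\geq(R/L_1)^\rho$. This proves \eqref{decay} for
$R\geq L_1$. For $R<L_1$, the right-hand side of \eqref{decay} exceeds $1$.
\end{proof}

\begin{theorem}\label{main}
For every $d\geq3$,
\begin{equation}\label{finite}
h_{**}(d)<\infty.
\end{equation}
Furthermore, with $\rho=\rho(d)$ as in \eqref{const}, for every $h>h_{**}(d)$
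there are $c(h),c'(h)>0$ such that
\begin{align}
\P\big[B(0,L)\conn S(0,2L)\big]&\leq e^{1-c(h)L^\rho},
&&\text{for all }L\geq1,\label{annulus}\\
\P\big[0\conn x\big]&\leq e^{1-c'(h)|x|^\rho},
&&\text{for all }x\in\Z^d.\label{twopoint}
\end{align}
\end{theorem}

\begin{cor}\label{cor}
For every $d\geq3$, one has $0\leq h_*\leq h_{**}<\infty$. Almost surely,
$E_\varphi^{\geq h}$ has an infinite cluster if $h<h_*$, and has none if
$h>h_*$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\P[0\conn\infty]\leq q_h(L)$ for all integers $L\geq1$, we have
$h_*\leq h_{**}$. The inequality $h_*\geq0$ predates \cite{RS}: it is Corollary
2 of \cite{BLM}. Finally, a stationary Gaussian field whose covariance tends to
zero is mixing, hence ergodic. The existence of an infinite cluster therefore
has probability $0$ or $1$, and it has probability $0$ exactly when
$\P[0\conn\infty]=0$.
\end{proof}

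\begin{proof}[Proof of Theorem \ref{main}]
We have $q_h(1)\leq3^d\,\P[\varphi_0\geq h]$, which tends to $0$ as
$h\to\infty$. For large $h$, Proposition \ref{iter} thus applies with $L_0=1$,
and \eqref{finite} follows.

If $h>h_{**}$, then $q_h(L)\to0$ as $L\to\infty$, by \eqref{h**} and
monotonicity in $h$. Hence Proposition \ref{iter} applies with some
$L_0=L_0(h)$, and gives \eqref{annulus} with $c(h)=(l_0L_0)^{-\rho}$. If
$|x|_\infty\geq2$, then $\P[0\conn x]\leq q_h(L)$ for
$L=\lfloor|x|_\infty/2\rfloor\geq|x|/(3\sqrt d)$. This yields
\eqref{twopoint} with $c'(h)=(3\sqrt d\,l_0L_0)^{-\rho}$. For
$|x|_\infty\leq1$, the right-hand side of \eqref{twopoint} exceeds $1$.
\end{proof}

\begin{remark}\label{R2}
Because Proposition \ref{iter} does not move the level, it also gives
information at the critical point:
\begin{equation}\label{critical}
q_{h_{**}}(L)\geq(ec_0)^{-1},\qquad\text{for all integers }L\geq1.
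\end{equation}
Indeed, $q_h(L)$ is continuous in $h$, as the event involves finitely many
variables without atoms. If \eqref{critical} failed, Proposition \ref{iter}
would apply at some $h<h_{**}$, contradicting \eqref{h**}. Thus $h>h_{**}$ if
and only if $q_h(L)<(ec_0)^{-1}$ for some integer $L\geq1$. A description of
$h_{**}$ through a fixed threshold for the $\liminf$ of crossing probabilities
appears in \cite{PR}, Theorem 2.1. \hfill$\square$
\end{remark}

\section{Percolation at a positive level in high dimension}\label{S3}

In this section we prove \eqref{THM2}. We take $d\geq6$ and regard $\Z^3$ as
the subset $\Z^3\times\{0\}^{d-3}$ of $\Z^d$. As in \cite{RS}, the small
parameter is
\[
\varepsilon_d=P_0[\widetilde H_{\Z^3}<\infty].
\]
The first step of the walk stays in $\Z^3$ with probability $3/d$, and the last
$d-3$ coordinates, observed when they change, perform simple random walk on
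$\Z^{d-3}$. Let $r_k$ be the return probability of simple random walk on
$\Z^k$; it is classical that $r_k\to0$ as $k\to\infty$, see \cite{Mo}. Hence
\begin{equation}\label{eps}
\varepsilon_d\leq 3/d+r_{d-3}\longrightarrow0,\qquad\text{as }d\to\infty.
\end{equation}

We shall reveal the signs of $\varphi-h$ on $\Z^3$ one at a time. The point is
that no pattern of signs can make the field large on average. For a single
variable, this is the following elementary fact.

\begin{lemma}\label{onedim}
If $Y$ is Gaussian with mean $m$ and variance $\sigma^2$, $\sigma>0$, then
$E[\,|Y|\mid Y\geq0]$ and $E[\,|Y|\mid Y<0]$ are both at most $|m|+\sigma$.
\end{lemma}

\begin{proof}
Integration by parts gives $E[Y(Y-m)1\{Y\geq0\}]=\sigma^2P[Y\geq0]$. By
Jensen's inequality, $b=E[Y\mid Y\geq0]$ then satisfies $b(b-m)\leq\sigma^2$,
whence $b\leq|m|+\sigma$. For the other case, replace $Y$ by $-Y$.
\end{proof}

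\begin{proposition}\label{dom}
$(d\geq6,\ h\geq0)$

\smallskip\noindent
If $p=\frac12-h-5\varepsilon_d$ is positive, then $E_\varphi^{\geq h}\cap\Z^3$
stochastically dominates Bernoulli site percolation on $\Z^3$ with parameter
$p$.
\end{proposition}

\begin{proof}
The assumption implies $h\leq1$ and $\varepsilon_d\leq1/2$, so that
$g(0,0)=1/P_0[\widetilde H_{\{0\}}=\infty]\leq2$. Write $\psi=\varphi-h$. Let
$F\subset\Z^3$ be finite, and let $O$ be an event that prescribes, for each
$y\in F$, whether $\psi_y\geq0$ or $\psi_y<0$. It has positive probability, and
\[
\beta=\max_{y\in F}\E\big[\,|\psi_y|\ \big|\ O\big]
\]
is finite (we set $\beta=0$ if $F$ is empty). For any $x\in\Z^3$, by
\eqref{cond}, the conditional law of $\psi_x$ given
$\varphi_{F\setminus\{x\}}$ is Gaussian, with variance in $[1,2]$ and mean
\[
m_x=\sum_{z\in F\setminus\{x\}}\pi_{F\setminus\{x\}}(x,z)\,\psi_z
-h\,P_x[H_{F\setminus\{x\}}=\infty].
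\]
The weights in the sum add up to at most $\varepsilon_d$. Therefore
\begin{equation}\label{mean}
\E\big[\,|m_x|\ \big|\ O\big]\leq\varepsilon_d\beta+h,
\qquad\text{for all }x\in\Z^3.
\end{equation}

First let $x\in F$. By Lemma \ref{onedim}, the conditional expectation of
$|\psi_x|$ given $\varphi_{F\setminus\{x\}}$ and $1\{\psi_x\geq0\}$ is at most
$|m_x|+\sqrt2$. These variables determine whether $O$ occurs. Averaging over
$O$, using \eqref{mean} and maximizing over $x$, we find
$\beta\leq\varepsilon_d\beta+h+\sqrt2$. Hence $\beta\leq2(1+\sqrt2)<5$.

Next let $x\in\Z^3\setminus F$. Given $\varphi_F$, the variable $\psi_x$ has
median $m_x$ and a density bounded by $1$, so
$\P[\psi_x\geq0\mid\varphi_F]\geq\frac12-|m_x|$. By \eqref{mean} again,
\begin{equation}\label{sequential}
\P[\varphi_x\geq h\mid O]\geq\tfrac12-h-5\varepsilon_d=p.
\end{equation}

Finally, enumerate $\Z^3$ as $x_1,x_2,\dots$, and let $U_1,U_2,\dots$ be
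independent and uniform on $[0,1]$. Successively declare $x_n$ open if $U_n$ is
at most the conditional probability of $\{\varphi_{x_n}\geq h\}$ given the
states already assigned to $x_1,\dots,x_{n-1}$. The set of open sites has the
law of $E_\varphi^{\geq h}\cap\Z^3$, and it contains $\{x_n;\ U_n\leq p\}$ by
\eqref{sequential}.
\end{proof}

\begin{theorem}\label{highd}
There are $h_0>0$ and integers $L_0\geq1$, $d_0\geq6$ such that, for all
$d\geq d_0$,
\begin{equation}\label{slab}
\P\big[E_\varphi^{\geq h_0}\cap\big(\Z^2\times[0,2L_0)\times\{0\}^{d-3}\big)
\text{ has an infinite cluster}\,\big]=1.
\end{equation}
Consequently $h_*(d)\geq h_0>0$ for all $d\geq d_0$.
\end{theorem}

\begin{proof}
We use two facts about the threshold $p_c$ of Bernoulli site percolation, both
of which also underlie the proof in \cite{RS}. Campanino and Russo \cite{CR}
showed that $p_c(\Z^3)<1/2$, and Grimmett and Marstrand \cite{GM} showed that
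$p_c(\Z^2\times\{0,\dots,k\})\to p_c(\Z^3)$ as $k\to\infty$. We can thus choose
$L_0$ and $h_0>0$, independently of $d$, with
\[
p_c\big(\Z^2\times\{0,\dots,2L_0-1\}\big)<\tfrac12-2h_0.
\]
By \eqref{eps}, there is $d_0\geq6$ such that $5\varepsilon_d\leq h_0$ for all
$d\geq d_0$. For these $d$, Proposition \ref{dom} shows that
$E_\varphi^{\geq h_0}\cap\Z^3$ dominates Bernoulli site percolation with
parameter $\frac12-2h_0$, which almost surely has an infinite cluster in the
slab.
\end{proof}

\end{document}
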